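# Can identifiability be read off a missing-data graph? A clique criterion and the hardness of recovering the target law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed acyclic graphs are a standard way to state why data are missing. The first question about such a graph is whether it identifies the target law, the distribution of the variables with nothing missing. The analogous questions for causal effects, and for the joint law of the variables and their missingness indicators, have complete criteria that run in polynomial time. Whether the target law has one has remained open. We show that it does not unless P = NP. Our identification argument parallels an observation from randomized experiments: missingness indicators that a treatment does not affect can be used as pretreatment covariates, whatever mechanism produced them. We work with later indicators in the role of treatments, one missingness pattern at a time. For a class of two-stage graphs, this gives a necessary and sufficient condition for identification in terms of cliques of indicators. It follows that deciding identifiability is coNP-hard, even for binary variables and strictly positive laws. The hardness extends to generic identification and to average treatment effects in randomized experiments. We also prove, without any complexity assumption, that no monotone criterion of polynomial size is complete.

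## 1. Introduction

Rubin (1976) made the missingness mechanism part of the statistical model. Mohan et al. (2013) represented that mechanism by a directed acyclic graph on the variables and their missingness indicators, which lets analysts describe data missing not at random in the language of causal inference. Much of the appeal of that language comes from its identification theory. A causal effect is identified exactly when a polynomial-time algorithm succeeds on the graph (Huang and Valtorta 2006; Shpitser and Pearl 2006). For missing data, Nabi et al. (2020) characterized identification of the *full law*, the joint law of the variables and indicators, by the absence of two small subgraphs.

Most analyses, however, concern only the *target law*, the law of the variables themselves, and this can be identified when the full law is not. Shpitser et al. (2015), Tian (2017), Bhattacharya et al. (2019), and Guo and Nabi (2026) developed procedures for it. These procedures are sound, in that every formula they return is correct. None is known to be complete, so a failure does not tell the analyst whether identification is impossible. Completeness for the target law is a recognized open problem (Bhattacharya et al. 2019; Nabi et al. 2025). Is there a criterion for the target law that is both complete and efficient, as there is for causal effects and the full law?

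We show that there is none unless P = NP. First, we characterize identification exactly for a class of two-stage graphs. The obstruction is a clique of indicators whose variables influence every indicator on a certain path. Second, we deduce that deciding identifiability is coNP-hard. Unless NP = coNP, some identifiable graphs therefore have no short proof of identifiability in any efficiently checkable system. Third, we rule out, unconditionally, every criterion built from polynomially many conjunctions and disjunctions of edges. Lastly, we show that the hardness persists if one ignores a set of laws of measure zero.

The identification argument has a parallel in Zhao and Ding (2021), who studied covariate adjustment in randomized experiments. They observed that missingness indicators unaffected by the treatment are valid pretreatment covariates, even when they depend on the missing values. Their missingness-pattern method stratifies on these indicators and uses whichever covariates are available within each stratum. We let later indicators play the role of treatments. Stratifying on the earlier indicators then recovers the odds of certain missingness patterns, and the odds of cliques turn out to be all that identification requires.

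Several ingredients have precedents. Intervening on indicators by inverse probability weighting is the basis of Shpitser et al. (2015) and Bhattacharya et al. (2019). Pattern odds are central to Nabi et al. (2020) and Malinsky et al. (2022). Recovering a normalizing constant from part of a binary table is the capture–recapture problem (Fienberg 1972). The smallest instance of our obstruction is the criss-cross of Nabi and Bhattacharya (2023), studied further by Guo et al. (2023).

The closest hardness result is that of Tikka et al. (2019). They proved that non-identifiability of causal effects is NP-hard when edges carry labels for context-specific independence. Our reduction shares with theirs the idea of passing dependence along a chain of clauses. A missing-data graph has no such labels, so here the satisfiability problem must be encoded in the presence and absence of edges. Verchand et al. (2026) studied computational limits of estimation with missing data, which is a different question. To our knowledge, no hardness result was known for identification in missing-data graphs.

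Section 2 sets up the problem, and Section 3 develops the pattern-specific adjustment. Section 4 states the main results, which Section 5 illustrates numerically. Section 6 gives extensions, and Section 7 lists what remains open. The Supplementary Material contains the proofs.

For a vector $x$ and an index set $T$, write $x_T$ for the corresponding subvector. Write $1_T$ for the binary vector with ones exactly on $T$, and $1(\cdot)$ for the indicator function. Empty products equal one. A vertex counts as its own descendant, and a single vertex counts as a path.

## 2. Basic setup for graphical models of missing data

### 2.1. Identification of the target law

Let $X=(X_1,\ldots,X_d)$ take values in a product of finite sets. Let $M_j=1$ if $X_j$ is missing and $M_j=0$ otherwise. We observe $M$ together with $X^0$, the vector $X$ with its missing entries replaced by zeros.

A *missing-data graph* $G$ is a directed acyclic graph on $X_1,\ldots,X_d,M_1,\ldots,M_d$ with no edge from an indicator to a variable. Define
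$$
A_j=\{k: X_k\to M_j\},\qquad B_j=\{k: M_k\to M_j\}.
$$
The model of $G$ consists of the laws
$$
P(X=x,M=m)=p(x)\prod_{j=1}^d p_j(m_j\mid x_{A_j},m_{B_j}),\tag{1}
$$
where the target law $p$ factorizes according to the subgraph on the variables. We call $p_j$ the propensity score of $M_j$ and impose the following condition throughout.

**Condition 1.** $P(X=x,M=m)>0$ for all $x$ and $m$.

A feature of $P$ is *identified* if, for every choice of finite state spaces, any two laws in the model with the same law of $(M,X^0)$ agree on that feature. By (1),
$$
p(x)=\frac{P(X=x,M=0)}{\prod_{j}p_j(0\mid x_{A_j},0)},\tag{2}
$$
so the target law is identified whenever the denominator is. Lemma 1 collects two known results for comparison.

**Lemma 1.** (i) The full law is identified if and only if $G$ has no self-censoring edge $X_j\to M_j$ and no colluder $X_k\to M_j\leftarrow M_k$ (Nabi et al. 2020).

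(ii) The target law is identified if, for all $j$ and all $k\in A_j$, the indicator $M_k$ is not a descendant of $M_j$ (see Bhattacharya et al. 2019).

Part (ii) is the graphical counterpart of the setting of Zhao and Ding (2021). View $M_j$ as a treatment with covariates $X_{A_j}$. If the treatment does not affect the missingness of these covariates, we can learn $p_j$ from the units with $M_{A_j}=0$ and then apply (2). We will see that the problem becomes hard as soon as a single variable $X_k$ violates this requirement.

### 2.2. Two-stage graphs and running examples

Split the indices into a first stage $V=\{1,\ldots,J\}$ and a second stage $F=\{J+1,\ldots,d\}$. Call $u=J+1$ the *gate* and $Y=X_d$ the *outcome*.

**Condition 2.**

1. The subgraph on the variables is complete, so the target law is unrestricted.
2. For $j\in V$, we have $A_j=\{d\}$ and $B_j\subseteq\{1,\ldots,j-1\}$.
3. The gate has $B_u=V$, and every other $f\in F$ has $B_f\subseteq F$.
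4. For $f\in F$, we have $A_f\subseteq V$.

We call such a graph a *two-stage graph*. It describes, for instance, a survey that asks about a sensitive trait $Y$ last. Nonresponse in the first stage depends on the trait and on earlier nonresponse. It carries over to the second stage, where nonresponse also depends on the true answers to the first-stage questions.

We need three notions for a set $T\subseteq V$.

- $T$ is a *clique* if the indicators $M_t$, $t\in T$, are pairwise adjacent. The empty set is a clique.
- $T$ *covers* $f\in F$ if $A_f\cap T\ne\emptyset$. Under pattern $1_T$, the propensity score of a covered indicator has a missing argument.
- $T$ is *open* if it covers every vertex, including both endpoints, of some directed path from $M_u$ to $M_d$.

**Example 1.** Let $V=\{1\}$ and $F=\{2\}$, with $X_2\to M_1\to M_2\leftarrow X_1$. This is the criss-cross. The set $\{1\}$ is an open clique.

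**Example 2.** Let $V=\{1,2\}$ and $F=\{3,4\}$, with $A_3=\{1\}$, $A_4=\{2\}$, and $M_3\to M_4$. The only open set is $\{1,2\}$, and it is a clique exactly when the edge $M_1\to M_2$ is present. With or without that edge, the graph has no self-censoring edge and no criss-cross. It has the colluder $X_1\to M_3\leftarrow M_1$, so its full law is not identified.

## 3. Pattern-specific adjustment

### 3.1. The odds of a missingness pattern

Under Condition 2, the first-stage indicators depend on $X$ only through $Y$. Write
$$
\pi(T\mid y)=P(M_V=1_T\mid Y=y),\qquad o(T\mid y)=\frac{\pi(T\mid y)}{\pi(\emptyset\mid y)}.
$$
We cannot compute these odds directly from the units with $Y$ observed, because the pattern affects whether $Y$ is observed.

The second-stage indicators, on the other hand, do not affect $M_V$. We may therefore regard them as treatments and $M_V$ as a fully observed pretreatment covariate. Within pattern $1_T$, we weight for every treatment whose covariates are available. Let $C(T)$ be the set of $f\in F$ not covered by $T$, and define
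$$
W_T=\prod_{f\in C(T)}\frac{1-M_f}{p_f(0\mid X_{A_f},M_{B_f})}.
$$

**Lemma 2.** Assume Condition 2. If $T$ is not open, then
$$
o(T\mid y)=\frac{E\{W_T\,1(M_V=1_T,\ M_d=0,\ Y=y)\}}{E\{W_T\,1(M_V=0,\ M_d=0,\ Y=y)\}},\tag{3}
$$
and both expectations are identified.

The weights need not remove the selection on $M_d=0$. They make it identical in the two patterns, so that it cancels from the ratio. This is why the denominator uses the same set $C(T)$, although more covariates are available there.

### 3.2. From pattern odds to the complete-case probability

If all $2^J$ odds were known, normalization would give $\pi(\emptyset\mid y)$. The factorization (1) lets us do with fewer. Fix $y$ and suppress it. For $j\in V$ and $K\subseteq B_j$, let $r_j(K)$ be the odds that $M_j=1$ given $M_{B_j}=1_K$.

**Lemma 3.** Assume Condition 2. For every $j\in V$ and every clique $K\subseteq B_j$, with $T=K\cup\{j\}$,
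$$
r_j(K)=\frac{o(T)}{o(K)}\prod_{k=j+1}^{J}\frac{1+r_k(T\cap B_k)}{1+r_k(K\cap B_k)}.\tag{4}
$$
Consequently, the odds of the cliques determine $\pi(\emptyset)=\prod_{j\in V}\{1+r_j(\emptyset)\}^{-1}$.

**Example 2 (continued).** Suppose the edge $M_1\to M_2$ is absent. We obtain $o(\{1\}\mid y)$ by weighting for $M_4$, and $o(\{2\}\mid y)$ by weighting for $M_3$. Then
$$
\pi(\emptyset\mid y)=\{1+o(\{1\}\mid y)\}^{-1}\{1+o(\{2\}\mid y)\}^{-1}.
$$
The two patterns require different adjustments, and the open pattern $\{1,2\}$ is never used.

## 4. Identification and its complexity

### 4.1. A complete criterion for two-stage graphs

Lemmas 2 and 3 identify the target law when no clique is open. Proposition 1 shows that in every other case no method can identify it.

**Proposition 1.** Assume Condition 2. The following are equivalent:

1. the target law is identified;
2. the law of $Y$ is identified;
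3. no clique is open.

If some clique is open, the model contains two laws with $Y\in\{-1,1\}$, the same observed-data law, and different means of $Y$. If the sets $A_f$, $f\in F$, are also disjoint, all variables can be taken to be binary.

The counterexample perturbs the law of $Y$ only among the units that miss every variable in an open clique $T$. Because $T$ is a clique, the perturbed law stays in the model. Because $T$ is open, each indicator on a path to $M_d$ can depend on a variable that is hidden for these units. Those hidden variables allow the entire perturbation to be moved to units whose outcome is missing, while all probabilities stay positive.

Proposition 1 recovers the known failure in Example 1. It also shows that the target law in Example 2 is identified if and only if the edge $M_1\to M_2$ is absent.

### 4.2. Hardness of deciding identifiability

Let $\varphi$ be a Boolean formula in conjunctive normal form, with clauses $c_1,\ldots,c_L$ of at most three literals each. Add a clause $c_0$ consisting of one new Boolean variable, which does not affect satisfiability. Define a two-stage graph $G_\varphi$ as follows.

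1. The set $V$ indexes the occurrences of literals in $c_0,\ldots,c_L$. The occurrence in $c_0$ has index 1, and occurrences of the same Boolean variable are numbered consecutively.
2. For $j<k$ in $V$, include $M_j\to M_k$ unless the two literals are negations of each other.
3. The second stage is a chain $M_{f_0}\to\cdots\to M_{f_L}$ with $f_s=J+1+s$. The set $A_{f_s}$ consists of the occurrences in $c_s$.

The first stage follows Karp's (1972) reduction of satisfiability to the clique problem. The graph has $d\le 4L+2$ variables.

**Proposition 2.** The target law of $G_\varphi$ is identified if and only if $\varphi$ is unsatisfiable. Hence deciding whether a missing-data graph identifies the target law is coNP-hard, and it is coNP-complete over two-stage graphs. The problem remains coNP-hard if all variables are binary, and also if only the mean of one binary variable is required.

**Corollary 1.**

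1. Unless P = NP, no polynomial-time procedure is both sound and complete for the target law.
2. Unless NP = coNP, no sound system of certificates that can be checked in polynomial time gives every identifiable graph a certificate of polynomial length.
3. Under the exponential time hypothesis, no algorithm decides identifiability in time $2^{o(d)}$.

Part 2 applies to procedures that search, for however long, for a short and efficiently checkable derivation, such as an order in which to intervene on the indicators. Part 3 is sharp for two-stage graphs, where we can check all $2^J$ subsets of $V$.

### 4.3. An unconditional bound for graphical criteria

Order the vertices as $X_1,\ldots,X_d,M_1,\ldots,M_d$, and encode a graph consistent with this order by one bit per possible edge. Adding an edge enlarges the model, so non-identifiability is a monotone function of these bits.

A *monotone circuit* computes such a function using only "and" and "or" gates. The criterion in Lemma 1(i) is a monotone circuit of size $O(d^2)$. Reachability also has monotone circuits of polynomial size. The same is therefore true of any rule that combines polynomially many statements that an edge or a path is present.

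**Proposition 3.** For infinitely many $d$, every monotone circuit that decides non-identifiability of the target law on $d$ variables has at least $\exp(d^{1/6})$ gates.

In particular, no finite list of forbidden subgraphs characterizes identification of the target law.

## 5. Numerical illustration

We give the two laws of Proposition 1 for Example 2 with the edge $M_1\to M_2$. All numbers are exact.

Under $P$, let $Y$, $X_2$, and $X_3$ be independent uniform signs. Let $X_1$ be a sign with conditional mean $-6/13$, $10/13$, $6/11$, and $-10/11$ at $(Y,X_2)=(1,1)$, $(1,-1)$, $(-1,1)$, and $(-1,-1)$, respectively. All indicators are fair coins, except that $M_4=0$ has probability $(2+X_2)/4$ when $M_3=1$.

To obtain $P'$, multiply the law of $(X,M_1,M_2)$ by $1+YM_1M_2/12$, and let $M_3=1$ with probability $1/2+X_1M_1M_2/4$. Keep the propensity score of $M_4$ unchanged.

The two laws coincide outside the event $M_1=M_2=1$, which has probability $1/4$ under both. On that event $X_1$ and $X_2$ are missing. Table 1 gives the remaining probabilities.

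**Table 1.** The law of $(Y,M_3,M_4)$ given $M_1=M_2=1$.

| $(M_3,M_4)$ | $P$, $Y=-1$ | $P$, $Y=1$ | $P'$, $Y=-1$ | $P'$, $Y=1$ |
|---|---|---|---|---|
| $(0,0)$ | 1/8 | 1/8 | 1/8 | 1/8 |
| $(0,1)$ | 1/8 | 1/8 | 1/8 | 1/8 |
| $(1,0)$ | 1/8 | 1/8 | 1/8 | 1/8 |
| $(1,1)$ | 1/8 | 1/8 | 1/12 | 1/6 |

The laws differ only in the last row, where $Y$ is missing and the totals agree. Yet the mean of $Y$ is $0$ under $P$ and $1/48$ under $P'$.

## 6. Extensions

### 6.1. Generic identification

The laws in Section 5 are carefully tuned, so one might hope that identification at almost every law is easier to decide. In $G_\varphi$, give $Y$ a state space of size $6^J$, give $X_1$ one of size $6^J3^{d-2}$, and give every other variable three states. Parametrize the model by the probability tables in (1).

**Proposition 4.** If $\varphi$ is satisfiable, then for Lebesgue-almost every law in this model there is another law in the model with the same observed-data law and a different law of $Y$.

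If $\varphi$ is unsatisfiable, identification holds at every law by Proposition 2. The sizes above have $O(d)$ digits. Deciding generic identifiability is thus coNP-hard when the input is a graph together with the sizes of the state spaces, written in binary.

### 6.2. Randomized experiments

Add a fully observed, randomized binary treatment $Z$ that may affect every variable and every indicator. The average treatment effect on a binary outcome is $E(Y\mid Z=1)-E(Y\mid Z=0)$.

**Corollary 2.** Deciding from the missing-data graph whether the average treatment effect is identified is coNP-hard.

### 6.3. Other conventions

The identification argument uses only the positivity of the propensity scores. It applies to arbitrary target laws on general state spaces if (3) is read as a Radon–Nikodym derivative of two measures in $y$. The counterexamples for $G_\varphi$ are binary and strictly positive. Proposition 2 therefore holds for every class of laws between these two extremes. It also holds for graphs with unmeasured common causes, which include ours as a special case.

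## 7. Discussion

Using the first-stage indicators as pretreatment covariates, pattern by pattern, gives a complete identification strategy for two-stage graphs. Whether the strategy succeeds depends on a family of patterns that can be exponentially large. Our results show that, unless P = NP, this question has no efficient answer.

Three questions remain. First, our exact criterion covers two-stage graphs only. For a general graph with prescribed finite state spaces, identifiability is a first-order statement about real numbers and is decidable in principle. With unrestricted state spaces, we do not know whether the problem lies in coNP or is even decidable. Second, our hard instances contain indicators with many parents. If each first-stage indicator has at most $k$ indicator parents, a two-stage graph has at most $J2^k+1$ cliques and is easy to check. General graphs of bounded in-degree may also be tractable. Third, (3) and (4) suggest a plug-in estimator, whose efficiency we have not studied.

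---

# Supplementary Material

Section S1 proves the lemmas. Section S2 proves the criterion for two-stage graphs. Section S3 proves the complexity results, and Section S4 treats generic identification.

## S1. Lemmas

**Proof of Lemma 2.** The proof has three steps.

*Step (i): the weights are identified.* For $f\in F\setminus\{u\}$, no component of $M_V$ is a parent or a descendant of $M_f$. By the local Markov property,
$$
p_f(0\mid x_{A_f},m_{B_f})=P(M_f=0\mid X_{A_f}=x_{A_f},\,M_{B_f}=m_{B_f},\,M_V=0).
$$
The right side involves only observed quantities because $A_f\subseteq V$. For the gate,
$$
p_u(0\mid x_{A_u},1_K)=P(M_u=0\mid X_{A_u}=x_{A_u},\,M_V=1_K)
$$
is identified whenever $K\cap A_u=\emptyset$.

Now let $K\in\{\emptyset,T\}$. On the event $M_V=1_K$, the vector $X_{A_f}$ is observed for every $f\in C(T)$. On that event $W_T$ is therefore an identified function of the observed data, and both expectations in (3) are identified.

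*Step (ii): the weighted selection does not depend on the pattern.* Write $C=C(T)$. By (1),
$$
E\{W_T(1-M_d)\mid X=x,M_V=m_V\}=\sum_{m_F:\ m_C=0,\ m_d=0}\ \prod_{f\in F\setminus C}p_f(m_f\mid x_{A_f},m_{B_f}).\tag{S1}
$$
The pattern $m_V$ can enter the right side only through $p_u$. There are three cases.

- If $u\in C$, the factor $p_u$ is absent.
- If $d\in C$, the sum equals one.
- Otherwise, let $N$ be the set of indices in $F\setminus C$ with a directed path to $d$ inside $F\setminus C$. No indicator in $F\setminus(C\cup N)$ is a parent of one in $N$. Summing out the former in reverse topological order leaves only the factors indexed by $N$. Since $T$ is not open, $u\notin N$.

In each case (S1) equals a positive function $h_T(x)$ that is free of $m_V$.

*Step (iii): the ratio.* For $K\in\{\emptyset,T\}$, step (ii) gives
$$
E\{W_T\,1(M_V=1_K,\,M_d=0,\,Y=y)\}=\pi(K\mid y)\,E\{h_T(X)1(Y=y)\}.
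$$
Dividing the two identities proves (3). ∎

**Proof of Lemma 3.** Compare the factorizations of $\pi(T)$ and $\pi(K)$, noting that $j$ is the largest element of $T$. The factors with index $k<j$ agree. The factors with index $j$ have ratio $r_j(K)$. For $k>j$, both patterns have $M_k=0$, and the two factors are $\{1+r_k(T\cap B_k)\}^{-1}$ and $\{1+r_k(K\cap B_k)\}^{-1}$. Rearranging gives (4).

If $K\subseteq B_j$ is a clique, so is $T=K\cup\{j\}$. Moreover, $T\cap B_k$ and $K\cap B_k$ are cliques contained in $B_k$. By induction on $j=J,J-1,\ldots,1$, equation (4) expresses $r_j(K)$ in terms of the odds of cliques, for every clique $K\subseteq B_j$. Taking $K=\emptyset$ gives $\pi(\emptyset)$. ∎

The next lemma supplies the function that moves a perturbation along a path. Let $S_1,\ldots,S_L$ be independent uniform signs. Given the signs, consider a Markov chain on $\{0,1\}$ with the following transition at step $s$. From state 0 it moves to a fair coin. From state 1 it moves to 0 with probability $(2+S_s)/4$.

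Let $q_s^b=q_s^b(m_s,\ldots,m_L)$ be the conditional probability of the trajectory $(m_s,\ldots,m_L)$ given the signs and $m_{s-1}=b$. Set $q_{L+1}^b=1$, and define
$$
\Gamma_{L+1}=1,\qquad \Gamma_s=1+2S_s(1-2\Gamma_{s+1})\quad(s=L,\ldots,1).
$$

**Lemma S1.** For $s=1,\ldots,L+1$ and every trajectory,
$$
E\{(1-\Gamma_s)q_s^0\}=0,\qquad E(\Gamma_sq_s^1)=\prod_{i=s}^Lm_i.
$$

**Proof.** Both identities hold for $s=L+1$. Assume that they hold for $s+1$. Neither $\Gamma_{s+1}$ nor $q_{s+1}^b$ involves $S_s$.

Since $q_s^0=q_{s+1}^{m_s}/2$ and $1-\Gamma_s=-2S_s(1-2\Gamma_{s+1})$, averaging over $S_s$ proves the first identity.

For the second, averaging over $S_s$ alone gives
$$
E_{S_s}\Big(\Gamma_s\frac{2+S_s}{4}\Big)=1-\Gamma_{s+1},\qquad 
E_{S_s}\Big(\Gamma_s\frac{2-S_s}{4}\Big)=\Gamma_{s+1}.
$$
If $m_s=0$, then $E(\Gamma_sq_s^1)=E\{(1-\Gamma_{s+1})q_{s+1}^0\}=0$. If $m_s=1$, then $E(\Gamma_sq_s^1)=E(\Gamma_{s+1}q_{s+1}^1)=\prod_{i>s}m_i$. ∎

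## S2. Proof of Proposition 1

Suppose that no clique is open. Lemmas 2 and 3 identify $\pi(\emptyset\mid y)$. Step (i) in the proof of Lemma 2 identifies $p_f(0\mid x_{A_f},0)$ for all $f\in F$. The product of these quantities is the denominator of (2). Thus statement 3 implies statement 1, which in turn implies statement 2.

It remains to construct two laws when some clique $T$ is open. Let $u=f_0,f_1,\ldots,f_L=d$ index a path covered by $T$, and choose $t_s\in A_{f_s}\cap T$ for $s=0,\ldots,L$.

*Step (i): the first law.* Let $Y,S_1,\ldots,S_L$ be independent uniform signs, and write $\Gamma=\Gamma_1$. Choose $\epsilon\in(0,1)$ so small that
$$
\eta=\frac{4\epsilon Y(\Gamma-1/2)}{1+\epsilon Y}
$$
always lies in $(-1,1)$. Let $S_0$ be a sign with conditional mean $\eta$ given $(Y,S_1,\ldots,S_L)$.

For $t\in\{t_0,\ldots,t_L\}$, let $X_t=(S_s:t_s=t)$. Let $X_d=Y$, and let all remaining variables be independent uniform signs. This defines a strictly positive target law $p$. If the sets $A_f$ are disjoint, the $t_s$ are distinct and every variable is binary.

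Under $P$, the indicators $M_{f_1},\ldots,M_{f_L}$ follow the chain of Lemma S1 started from $M_u$. All other indicators, including $M_u$, are independent fair coins. The propensity score of $M_{f_s}$ depends only on $X_{t_s}$ and $M_{f_{s-1}}$, so $P$ belongs to the model.

*Step (ii): the second law.* Write $I=\prod_{t\in T}M_t$. Define $P'$ by
$$
P'(X=x,M_V=m_V)=p(x)\,2^{-J}\Big(1+\epsilon y\prod_{t\in T}m_t\Big),\qquad 
P'(M_u=1\mid X,M_V)=\frac12+\frac{S_0I}{4},
$$
leaving the other second-stage propensity scores unchanged. The target law of $P'$ is $p(x)(1+\epsilon2^{-|T|}y)$. It is strictly positive, and it gives $Y$ mean $\epsilon2^{-|T|}$, whereas $Y$ has mean zero under $P$.

We check that $P'$ belongs to the model. Given $X$, the indicators in $V\setminus T$ are fair coins, independent of each other and of $M_T$. The law of $M_T$ given $X$ depends only on $Y$. Factorize that law in increasing order of the indices. Each $M_t$ then depends on $Y$ and on the earlier indicators in $T$, which are its parents because $T$ is a clique. The gate depends only on its parents $X_{t_0}$ and $M_T$. All probabilities are positive.

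*Step (iii): the observed-data laws agree.* On the event $I=0$, the two laws assign the same probability to every $(x,m)$. On the event $I=1$, all of $S_0,\ldots,S_L$ are missing. Sum out $S_0$ first. By the choice of $\eta$,
$$
(1+\epsilon y)\Big(\frac12+\frac\eta4\Big)=\frac12+\epsilon y\Gamma,\qquad 
(1+\epsilon y)\Big(\frac12-\frac\eta4\Big)=\frac12+\epsilon y(1-\Gamma).
$$
These are the factors under $P'$ for $M_u=1$ and $M_u=0$. The corresponding factors under $P$ both equal $1/2$.

Next sum out $S_1,\ldots,S_L$. Fix the values of $Y$, the remaining variables, and all indicators. Up to a positive constant that does not depend on $y$, the difference between the two probabilities is
$$
\begin{cases}
\epsilon y\,E\{(1-\Gamma)q_1^0\}=0, & m_u=0,\\
\epsilon y\,E(\Gamma q_1^1)=\epsilon y\prod_{s=1}^Lm_{f_s}, & m_u=1,
\end{cases}
$$
by Lemma S1. It is nonzero only if every indicator on the path equals one. In that case $Y$ is missing, and the difference vanishes on summing over $y=\pm1$.

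Thus $P$ and $P'$ have the same observed-data law and different means of $Y$, and statement 2 implies statement 3. ∎

## S3. Proofs of the complexity results

**Proof of Proposition 2.** In $G_\varphi$, a set of occurrences is a clique exactly when it contains no literal together with its negation. It is open exactly when it contains an occurrence from every clause. An open clique therefore exists if and only if $\varphi$ is satisfiable, and Proposition 1 gives the first claim.

The graph can be constructed in polynomial time, and unsatisfiability of such formulas is coNP-complete. This proves hardness. For two-stage graphs, an open clique and its path certify non-identifiability and can be checked in polynomial time. This proves membership in coNP.

Finally, the sets $A_{f_s}$ in $G_\varphi$ are disjoint. When $\varphi$ is satisfiable, the two laws of Proposition 1 are therefore binary and differ in the mean of $Y$. When it is not, the whole target law is identified on all state spaces. The same reduction thus applies to binary variables and to the mean of $Y$. ∎

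**Proof of Corollary 1.** A procedure as in part 1 would put a coNP-hard problem in P. A system as in part 2 would put it in NP. For part 3, the exponential time hypothesis implies that satisfiability with $L$ clauses of at most three literals cannot be decided in time $2^{o(L)}$ (Impagliazzo et al. 2001), and $d\le4L+2$. ∎

**Proof of Corollary 2.** The laws in the two arms range separately over the model of $G_\varphi$. If $\varphi$ is unsatisfiable, both arm means are identified. Otherwise, use $P$ in the control arm and either $P$ or $P'$ in the treated arm. The two choices give the same observed-data law and different effects. ∎

**Proof of Proposition 3.** Let $k=\lfloor (n/\log n)^{2/3}/4\rfloor$. Alon and Boppana (1987) proved the following: for some $c>0$ and all large $n$, every monotone circuit deciding whether an $n$-vertex graph has a clique of size $k$ has at least $\exp\{c(n/\log n)^{1/3}\}$ gates.

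Given a simple graph $H$ on $\{1,\ldots,n\}$, construct a two-stage graph whose first stage is $\{1,\ldots,k\}\times\{1,\ldots,n\}$ in lexicographic order. For $i<j$, include $M_{(i,a)}\to M_{(j,b)}$ exactly when $a$ and $b$ are adjacent in $H$. Include no other edges between first-stage indicators. Let the second stage be a chain of $k$ indicators, the $i$th of which has $X_{(i,1)},\ldots,X_{(i,n)}$ as its variable parents.

An open clique exists if and only if $H$ has a clique of size $k$. Each edge bit of the two-stage graph is either constant or equal to an edge bit of $H$. By Proposition 1, a monotone circuit for non-identifiability on $d=k(n+1)$ variables therefore yields a monotone circuit for the clique problem with no more gates. For large $n$ we have $d\le n^{5/3}$, so
$$
d^{1/6}\le n^{5/18}\le c(n/\log n)^{1/3}.\qquad\blacksquare
$$

## S4. Proof of Proposition 4

Fix a satisfying assignment, and let $T$ consist of all occurrences of true literals. Then $T$ is an open clique containing the index 1. Write $\xi=(X_2,\ldots,X_d)=(\sigma,\zeta,X_F)$, where $\sigma=X_{T\setminus\{1\}}$ and $\zeta=X_{V\setminus T}$.

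For $m\in\{0,1\}^L$, let $q^b(m\mid\sigma,\zeta)$ be the probability that $(M_{f_1},\ldots,M_{f_L})=m$ given $X$ and $M_u=b$. It does not involve $X_1$, whose only indicator child is the gate.

*Step (i): two generic properties.* Consider the following statements.

- (a) The square matrix with entries $p(x_1,\xi)$ is invertible.
- (b) For each $\zeta$, the $2^{L+1}$ functions $\sigma\mapsto q^b(m\mid\sigma,\zeta)$ satisfy, up to scale, only the linear relation $\sum_mq^0=\sum_mq^1$.

Each statement requires certain matrices, with entries polynomial in the parameters, to have their largest possible rank. Each therefore holds almost everywhere if it holds for one parameter value. This is clear for (a).

For (b), choose $t_s\in T\cap A_{f_s}$ for $s=1,\ldots,L$. These indices are distinct. Let $M_{f_s}=1$ with probability $\alpha_b(X_{t_s})$ when $M_{f_{s-1}}=b$, where $1,\alpha_0,\alpha_1$ are linearly independent functions on three points. Let $q_s^b$ denote the resulting law of the chain from step $s$ onward. We show by backward induction that
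$$
\sum_m a_0(m)q_s^0(m)=\sum_m a_1(m)q_s^1(m)
$$
forces the coefficients $a_0$ and $a_1$ to equal one common constant.

For $s=L+1$ this is immediate. For $s\le L$, put $H_{bb'}=\sum_{m'}a_b(b',m')q_{s+1}^{b'}(m')$, which does not involve $X_{t_s}$. The identity becomes
$$
(1-\alpha_0)H_{00}+\alpha_0H_{01}=(1-\alpha_1)H_{10}+\alpha_1H_{11}.
$$
Linear independence gives $H_{00}=H_{01}$, $H_{10}=H_{11}$, and $H_{00}=H_{10}$. By the induction hypothesis, the first two equalities make $a_0$ and $a_1$ constant. The third makes the two constants equal.

From now on, fix a law that satisfies (a) and (b).

*Step (ii): perturbing the first stage.* Choose a nonzero function $\delta$ such that
$$
\sum_y p(\zeta,y)\,\delta(y)\prod_{v\in V\setminus T}p_v(m_v\mid y,m_{B_v})=0\tag{S2}
$$
for every $\zeta$ and every $m_V$ that equals one on $T$. This is possible because there are $6^{J-|T|}$ equations in $6^J$ unknowns. Summing the equations gives $E\{\delta(Y)\}=0$.

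List $T$ as $v_1<\cdots<v_r$, and define
$$
\Lambda_k=\prod_{i\le k}p_{v_i}(m_{v_i}\mid y,m_{B_{v_i}})+\epsilon\delta(y)\prod_{i\le k}m_{v_i}\qquad(k=0,\ldots,r).
$$
For small $\epsilon>0$, every $\Lambda_k$ is positive. Summing $\Lambda_k$ over $m_{v_k}$ gives $\Lambda_{k-1}$.

For $i<k$, the numbering of $G_\varphi$ ensures that $B_{v_i}\cup\{v_i\}\subseteq B_{v_k}$. Indeed, $v_k$ is either a later occurrence of the same literal as $v_i$ or an occurrence of a later Boolean variable. Hence $\Lambda_k/\Lambda_{k-1}$ is a valid propensity score for $M_{v_k}$.

Use these propensity scores, keep those in $V\setminus T$, and take $p(x)\{1+\epsilon\delta(y)\}$ as the new target law. The law of $Y$ changes. The product of the new factors telescopes, so the law $\mu$ of $(\xi,M_V)$ becomes $\mu+\epsilon\Delta$, where
$$
\Delta(\xi,m_V)=p(\xi)\,\delta(y)\prod_{t\in T}m_t\prod_{v\in V\setminus T}p_v(m_v\mid y,m_{B_v}).
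$$
The conditional law of $X_1$ given $(\xi,M_V)$ remains $p(x_1\mid\xi)$.

*Step (iii): adjusting the gate.* Leave the gate unchanged unless $m_V$ equals one on $T$. For such an $m_V$, fix $(\zeta,x_F)$ and write $\bar\Delta=\sum_\sigma\Delta$. We seek a function $D$ of $\sigma$ such that, for all $m$,
$$
\sum_\sigma D\,q^1(m\mid\sigma,\zeta)=\bar\Delta\prod_{s=1}^Lm_s,\qquad 
\sum_\sigma D\,q^0(m\mid\sigma,\zeta)=\sum_\sigma\Delta\,q^0(m\mid\sigma,\zeta).\tag{S3}
$$
Both right sides sum over $m$ to $\bar\Delta$. They therefore respect the only linear relation in (b), and a solution exists.

Let $e(\xi,m_V)=\sum_{x_1}p(x_1\mid\xi)\,p_u(1\mid x_1,m_V)$, and define $e'$ by
$$
(\mu+\epsilon\Delta)\,e'=\mu e+\epsilon D.
$$
Then $e'=e+O(\epsilon)$. By (a), there is a function $p_u'(1\mid x_1,m_V)=p_u(1\mid x_1,m_V)+O(\epsilon)$ whose conditional mean given $\xi$ is $e'$. For small $\epsilon$ it lies in $(0,1)$. Use it as the new propensity score of the gate, and keep the rest of the second stage unchanged.

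*Step (iv): the observed-data laws agree.* The two full laws agree unless all variables in $T$ are missing. When they are all missing, sum out $X_1$ and $\sigma$. By (S3), the difference between the two probabilities is
$$
\begin{cases}
\epsilon\sum_\sigma(\Delta-D)\,q^0=0, & m_u=0,\\
\epsilon\sum_\sigma D\,q^1=\epsilon\bar\Delta\prod_{s=1}^L m_s, & m_u=1.
\end{cases}
$$
It is nonzero only when every second-stage variable is missing. In that case we also sum over $x_F$, and the result is zero by (S2). ∎
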